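# Path Checking for LTL under Team Semantics: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebs, Meier, Virtema, and Zimmermann proved that evaluating an LTL formula on a finite team of ultimately periodic traces is PSPACE-complete under synchronous team semantics. We determine the complexity of this problem for each of the 128 sets of operators and every number of atomic propositions. Each case is in P or is complete for NP, $\Delta_2^p$, $\Pi_2^p$, or PSPACE. In particular, PSPACE-hardness needs only one proposition and does not need the splitjunction. The classification carries over to model checking for all splitjunction-free fragments. Finally, formulas of temporal depth $d$ give a $\Sigma^p_{2d-1}$-complete problem, and one fixed formula attains this bound.

## 1 Introduction

A system may terminate on every execution and still have no common bound on its running time. Requirements of this kind relate several executions and are known as hyperproperties [5]. Krebs et al. [7] proposed to specify them by evaluating Linear Temporal Logic (LTL) on sets of traces, called *teams*. Under their synchronous semantics, time advances on all traces at once, and a disjunction, called a *splitjunction*, divides the team into two parts. For example, $Fp$ expresses bounded termination.

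**Team Semantics.** The main theorem of [7] states that *path checking*, the evaluation of a formula on a finite team of ultimately periodic traces, is PSPACE-complete. Its reduction uses five operators and a number of propositions that grows with the input. The same paper places splitjunction-free model checking in PSPACE. The extended version [8] gives no matching lower bound for that problem and lists splitjunction-free path checking as open. Other work has concentrated on extensions of the logic [11, 16]. Bozzelli et al. [2] obtain PSPACE-complete model checking for a splitjunction-free logic that also has Boolean disjunction and negation of arbitrary formulas, and so contains classical LTL.

**Fragments and Succinct Paths.** For classical LTL, the effect of restricting operators, depth, and propositions was studied in [1, 6]. Our proofs use several known ideas.

- Encoding assignments by residues modulo primes is due to Stockmeyer and Meyer [14]. It yields the NP-hardness of $Fp$; see Chatterjee and Doyen [3].
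- Evaluating a quantified Boolean formula by nested temporal operators on an exponentially long word goes back to [10, 12].
- Storing many propositions in one appears in [6].
- Representing clauses by traces that splitjunctions remove follows the approach of [7].

**Our Contribution.** Let $O\subseteq\{\land,\lor,X,F,G,U,R\}$ be the set of permitted operators and $\nu\ge1$ the number of propositions. Let $\kappa=\nu+|O\cap\{X,G\}|$. We prove that path checking has the complexity shown in Table 1.

| Row | Case | Subcase | Complexity |
|---|---|---|---|
| 1 | $\lor\in O$ | $U\in O$, $R\in O$, or $\{F,G\}\subseteq O$ | PSPACE-complete |
| 2 | $\lor\in O$ | otherwise | NP-complete if $F\in O$, else in P |
| 3 | $\lor\notin O$ | $U\notin O$, or both $\nu=1$ and $X\notin O$ | NP-complete if $F\in O$, else in P |
| 4 | $\lor\notin O$, not row 3 | $\land\in O$ or $R\in O$ | PSPACE-complete |
| 5 | $\lor\notin O$, not row 3 | $\land,R\notin O$ and $\kappa=2$ | $\Delta_2^p$-complete |
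| 6 | $\lor\notin O$, not row 3 | $\land,R\notin O$ and $\kappa\ge3$ | $\Pi_2^p$-complete |

*Table 1: The complexity of path checking.*

Row 1 strengthens the theorem of [7] to two operators, one proposition, and ultimately constant traces. Row 4 answers the question from [8]. Until and release behave very differently. Release alone is always in P. Until alone is in P for one proposition, $\Delta_2^p$-complete for two, and $\Pi_2^p$-complete for three or more. We also show that rows 3–6 hold for model checking, and we determine the complexity at each temporal depth.

## 2 Preliminaries

**Computational Complexity.** Hardness refers to polynomial-time many-one reductions. Validity of quantified Boolean formulas (qBfs) with a 3-CNF matrix is PSPACE-complete. With $i$ quantifier blocks, the innermost existential, it is complete for $\Sigma_i^p$ or $\Pi_i^p$ according to the outermost block [13, 17].

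We write $\Delta_2^p=\mathrm P^{\mathrm{NP}}$. Deciding whether a 3-CNF has a lexicographically least model, and that model makes a given variable true, is $\Delta_2^p$-hard. This follows from Krentel's theorem on the last bit of the greatest model [9], by complementing variables and passing to 3-CNF with least significant auxiliary variables. We also use that the $n$th prime is polynomially bounded in $n$.

**Traces.** Fix a set AP of $\nu$ propositions. A *trace* is an infinite word over $2^{\mathrm{AP}}$. A finite team $T$ is given by a list of pairs $(t_0,t_1)$ of finite words, each denoting $t_0t_1^\omega$. Repetitions in the list do not affect the semantics, and we assume $T\neq\emptyset$. Let $s$ be the largest prefix length $|t_0|$, let $\ell$ be the largest period $|t_1|$, and let $L$ be the least common multiple of the periods. A *window* is an interval of positions that are all at least $s$.

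**Team Semantics for LTL.** Formulas are built from *literals* $p,\neg p$ with the operators above. As in [7], there are no constants and the size of a formula is that of its syntax tree. For $I\subseteq T$ and a position $k$, the relation $(I,k)\models\varphi$ is defined as follows.

- A literal holds if it is true at $k$ on every trace of $I$.
- $\alpha\land\beta$ holds if both conjuncts hold.
- $\alpha\lor\beta$ holds if $I=I_1\cup I_2$ with $(I_1,k)\models\alpha$ and $(I_2,k)\models\beta$.
- $X\alpha$ holds if $(I,k+1)\models\alpha$.
- $F\alpha$ (or $G\alpha$) holds if $(I,c)\models\alpha$ for some (or all) $c\ge k$.
- $\alpha\,U\,\beta$ holds if some $c\ge k$, the *witness*, has $(I,c)\models\beta$ and $(I,c')\models\alpha$ for all $c'\in[k,c)$.
- $\alpha\,R\,\beta$ holds if every $c\ge k$ has $(I,c)\models\beta$ or $(I,c')\models\alpha$ for some $c'\in[k,c)$.

When no subteam is named, "holds" and "fails" refer to $T$. A formula *fails on* an interval if it fails at each of its positions.

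**Problem:** $\mathrm{TPC}(O)$.
**Input:** A finite team $T$ and a formula $\varphi$ with operators from $O$.
**Question:** Does $(T,0)\models\varphi$ hold?

The model checking problem $\mathrm{TMC}(O)$ asks the same for the team of all traces of a finite Kripke structure.

## 3 Basic Properties

We use the following facts from [7]. The empty team satisfies every formula, satisfaction passes to subteams, and singleton teams obey the classical semantics. Path checking for the full logic is in PSPACE. On a single trace it is in P [12].

A formula is *flat* if a team satisfies it exactly when each of its traces does. A direct induction shows that formulas over $\{\land,\lor,X,G\}$ are flat. Downward closure gives the next lemma.

**Lemma 1.** *If $\gamma$ is flat, then $(I,k)\models\gamma\lor\varphi$ iff $(I',k)\models\varphi$, where $I'$ consists of the traces of $I$ that violate $\gamma$ at $k$.*

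We call $\gamma$ a *mask* and the traces in $I'$ its *survivors*.

From position $s$ on, all truth values have period $L$. Failures of literals recur much sooner.

**Lemma 2.** *If $j$ literals fail together at a position $k\ge s$, then they fail together on a whole residue class within $[s,\infty)$ whose modulus is at most $\ell^j$.*

*Proof.* Choose a violating trace for each literal and multiply their periods. ∎

The *floor* of $\alpha\,U\,\beta$ and of $F\beta$ is the floor of $\beta$. Every other formula is its own floor.

**Lemma 3.** *Let $g$ be the floor of $\beta$. Then $F\beta$ fails at $k$ iff $g$ fails on $[k,\infty)$. Moreover, $\alpha\,U\,\beta$ fails at $k$ iff*

1. *$g$ fails on $[k,\infty)$, or*
2. *there is $c\ge k$ such that $\alpha$ and $\beta$ fail at $c$ and $g$ fails on $[k,c]$.*

*Proof.* Induction gives three facts about a formula $\theta$ with floor $g$:

- $\theta$ holds wherever $g$ does.
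- If $\theta$ holds at $k$, then $g$ holds somewhere in $[k,\infty)$.
- If $\theta$ holds at $k$ and $g$ fails on $[k,c]$, then $\theta$ holds at $c$.

For the third fact, a witness before $c$ moves to $c$ by the induction hypothesis, and any other witness also serves for $c$.

The first two facts give the claim about $F$. The last two give "if" for $U$, because $\alpha\,U\,\beta$ implies that $\alpha$ or $\beta$ holds. For "only if", suppose that $g$ holds somewhere in $[k,\infty)$. Let $c'\ge k$ be the first position where $\beta$ holds. Then $\alpha$ fails at some $c\in[k,c')$, and $\beta$ and $g$ fail on $[k,c]$. ∎

## 4 Classification of Path Checking

### 4.1 Lower Bounds with Splitjunction

All traces in this subsection are ultimately constant and use only the proposition $p$. Fix a qBf $Q_1x_1\cdots Q_Nx_N\chi$ in which no clause contains complementary literals. We may freely insert *dummies*, that is, variables not occurring in $\chi$. We call $j$ existential or universal according to $Q_j$.

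For a set $\Gamma$ of clauses, let $\Gamma[j,b]$ consist of those that $x_j=b$ does not satisfy. Call $\Gamma$ *$(N+1)$-winning* if it is empty. For $j\le N$, call it *$j$-winning* if $\Gamma[j,b]$ is $(j+1)$-winning for some $b$ (existential $j$) or both $b$ (universal $j$). The qBf is valid iff the set of all its clauses is 1-winning.

The claims below are proved by downward induction on $j$. All three constructions take polynomial time.

**Lemma 4.** *$\mathrm{TPC}(\{\lor,U\})$ is PSPACE-hard for $\nu=1$.*

*Proof.* Assume that the last two variables are universal dummies and that a universal dummy immediately precedes each existential variable. Let $c_j$ be $p$ for even $j$ and $\neg p$ for odd $j$. Let $m=2N+1$.

Time is divided into consecutive *phases*. Phase 0 is position 0. Phase $j\ge1$ has positions $(j,0),(j,1),(j,2)$ if $j$ is universal, and $(j,0),\dots,(j,m+1)$ otherwise.

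The *items* are the clauses and one *blocker* $z_j$ for each universal $j$. Each item has $m$ traces, its *copies* $1,\dots,m$. They are constant from the end of phase $N$ on. In phase $j$ they satisfy $c_j$, with these exceptions.

- For universal $j$, the copies of $z_j$ violate $c_j$ at $(j,0)$ and $(j,1)$. The copies of a clause violate $c_j$ at $(j,b)$ if $x_j=b$ satisfies the clause.
- For existential $j$, each trace violates $c_j$ at the positions before its *switch*. The switch is $(j,b)$ for copies of clauses satisfied by $x_j=b$. For copy $i$ of any other item it is $(j,i+1)$.

Put $\varphi_{N+1}=c_{N+1}$ and
$$\sigma_j=(c_{j-1}\lor\varphi_{j+1})\,U\,c_j,\qquad
\varphi_j=\begin{cases}\sigma_j&j\text{ universal},\\ (c_{j-1}\,U\,c_j)\lor\sigma_j&j\text{ existential}.\end{cases}$$
Let $T_j(\Gamma,A)$ contain the copies $i\in A$ of the clauses in $\Gamma$ and of the blockers $z_h$ with $h\ge j$. Call $(I,k)$ *$j$-ready* if $k$ is in phase $j-1$ and $(I,k)\models c_{j-1}$. The lemma follows from the case $j=1$ of two claims.

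*Claim 1. If $\Gamma$ is $j$-winning, $I\subseteq T_j(\Gamma,[1,m])$, and $(I,k)$ is $j$-ready, then $(I,k)\models\varphi_j$.*

For $j=N+1$ the team is empty. For existential $j$, choose $b$ such that $\Gamma[j,b]$ is $(j+1)$-winning. The copies of clauses satisfied by $x_j=b$ have a common switch, and we give them to $c_{j-1}\,U\,c_j$.

For either quantifier, take the last position of phase $j$ as the witness of $\sigma_j$. Consider the survivors of the mask $c_{j-1}$ at an earlier position $k'\ge k$.

If $k'$ is in phase $j$, they are $(j+1)$-ready and lie in $T_{j+1}(\Gamma[j,b],[1,m])$ for a $(j+1)$-winning $\Gamma[j,b]$. The induction hypothesis applies.

If $k'$ is in phase $j-1$, survivors exist only when $j-1$ is universal, $x_{j-1}$ is not a dummy, and $k'=(j-1,1)$. Then $j<N$, and the survivors satisfy $c_j$ at $k'$ and $c_{j+1}$ at $k'+1$. Hence they satisfy $\sigma_{j+1}$, and so $\varphi_{j+1}$.

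*Claim 2. If $|A|>2(N+1-j)$ and $(T_j(\Gamma,A),k)$ is $j$-ready and satisfies $\varphi_j$, then $\Gamma$ is $j$-winning.*

For $j=N+1$ the team satisfies both $c_N$ and $c_{N+1}$, so $\Gamma=\emptyset$.

For universal $j$, the copies of $z_j$ violate $c_j$ from $k$ through $(j,1)$. So the left argument of $\sigma_j$ holds at both positions $(j,b)$. The survivors there are $T_{j+1}(\Gamma[j,b],A)$, and the induction hypothesis applies.

For existential $j$, every trace satisfies $c_{j-1}$ from $k$ up to, but not including, its switch. Thus the traces given to $c_{j-1}\,U\,c_j$ have a common switch. The other part therefore contains $T_j(\Gamma[j,b],A\setminus\{i\})$ for some $b$ and $i$. Let $i'=\max(A\setminus\{i\})$. Copy $i'$ of $z_N$ violates $c_j$ through $(j,i')$, so the left argument of $\sigma_j$ holds at $(j,i')$. The survivors there include $T_{j+1}(\Gamma[j,b],A\setminus\{i,i'\})$, and the induction hypothesis applies. ∎

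For the next two lemmas, assume that $N$ is odd and that $j$ is existential iff it is odd. Put $K_j=3j$ and $(j,b)=3j-2+b$. The positions $(j,0),(j,1)$ form *pair $j$*.

All traces will eventually satisfy $\neg p$ forever. A *block* of a trace is a maximal interval on which it has $p$. A block *remains* at $k$ if it meets $[k,\infty)$. Define
$$\lambda_0=G\neg p,\qquad \lambda_{r+1}=G(\neg p\lor G(p\lor\lambda_r)).$$
The flat formula $\lambda_r$ says that each trace has at most $r$ remaining blocks.

**Lemma 5.** *$\mathrm{TPC}(\{\lor,F,G\})$ is PSPACE-hard for $\nu=1$.*

*Proof.* The trace of a clause has $p$ at $K_0,\dots,K_N$, and at $(j,b)$ whenever $x_j=b$ satisfies the clause.

For each odd $j$ we add $N+1$ *guards of index $j$*. Each has $p$ at $K_0,\dots,K_{j-2}$, on pair $j$, and at $N-j+1$ *private* positions. Private positions lie beyond $K_N$, are pairwise non-adjacent, and belong to one trace each.

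Counting blocks gives the following.

(†) Suppose a trace lacks $p$ at a position of pair $i$. If it is a clause trace or a guard of index greater than $i$, exactly $N-i+1$ blocks remain there. If it is a guard of index less than $i$, more blocks remain.

Put $\varphi_{N+1}=\lambda_0$ and
$$\varphi_j=\begin{cases}Fp\lor\varphi_{j+1}&j\text{ odd},\\ G((p\lor\lambda_{N-j})\lor\varphi_{j+1})&j\text{ even}.\end{cases}$$
Let $T_j(\Gamma)$ consist of the traces of $\Gamma$ and the guards of index at least $j$. By (†), for odd $j<N$ the mask in $\varphi_{j+1}$ reduces $T_{j+2}(\Gamma)$ to $T_{j+2}(\Gamma[j+1,b'])$ at position $(j+1,b')$.

*Claim. For odd $j$ and $k$ in pair $j-1$ (or $k=0$ if $j=1$), $(T_j(\Gamma),k)\models\varphi_j$ iff $\Gamma$ is $j$-winning.*

"⇒": No team containing $N$ guards of index $j$ satisfies $\varphi_{j+1}$ at $k$. To see this, instantiate the successive operators $G$ by $(j+1,0),(j+3,0),\dots$. By (†), these guards survive every mask. Their remaining occurrences of $p$ are private, so each of the fewer than $N$ later disjuncts $Fp$ takes at most one of them. At least one is left, and it violates $\lambda_0$.

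Consequently, the disjunct $Fp$ of $\varphi_j$ takes two guards of index $j$. Its witness must then be some $(j,b)$, and the other part contains $T_{j+2}(\Gamma[j,b])$. If $j=N$, then $\lambda_0$ forces $\Gamma[j,b]=\emptyset$. Otherwise, apply the induction hypothesis at both positions of pair $j+1$.

"⇐": Let $\Gamma[j,b]$ be $(j+1)$-winning. Give the traces having $p$ at $(j,b)$ to $Fp$. This leaves $I=T_{j+2}(\Gamma[j,b])$, which is empty if $j=N$. For $j<N$ we check that the survivors at every $k'\ge k$ satisfy $\varphi_{j+2}$.

- If $k'\le K_j$, all of $I$ has $p$ at $K_j$, so the disjunct $Fp$ of $\varphi_{j+2}$ takes all survivors.
- If $k'$ is in pair $j+1$, use the induction hypothesis.
- If $k'=K_{j+1}$, only guards of index $j+2$ survive, and $Fp$ takes them.
- If $k'>K_{j+1}$, each trace of $I$ that lacks $p$ has at most $N-j-1$ remaining blocks. Nothing survives. ∎

**Lemma 6.** *$\mathrm{TPC}(\{\lor,R\})$ is PSPACE-hard for $\nu=1$.*

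*Proof.* Assume that $x_{N-1}$ and $x_N$ are dummies. Add the tautology $x_j\lor\neg x_j$ to $\chi$ for each odd $j<N$. Let $H=3N+1$. Each trace has a *rank*, and below $H$ it is defined as follows.

- A clause trace has rank 0. It has $p$ at $K_j$ for odd $j$, and at $(j,b)$ whenever $x_j=b$ satisfies the clause.
- For odd $j$, the *timer* $y_j$ has rank $N+j$ and has $p$ everywhere except at $K_j$.
- For even $j\ge2$, the *timer* $y_j$ has rank $N+1-j$ and has $p$ exactly from $(j,1)$ on.

From $H$ on, a trace of rank $\rho$ has $p$ exactly at the $\rho H$ positions $H+1,H+3,\dots$. Below $H$, the formula $\lambda_{\rho H-1}$ therefore holds on exactly the traces of rank less than $\rho$.

The formula $\neg p\,R\,p$ fails everywhere on every non-empty subteam. So we may write $G\theta$ as $(\neg p\,R\,p)\,R\,\theta$ inside $\lambda_r$. Define
$$\mu=\lambda_{H-1}\,R\,p,\qquad \tau_\rho=p\lor\lambda_{\rho H-1}.$$
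The number of remaining blocks is constant along a block, so $\mu$ is equivalent to $p\land\lambda_{H-1}$ on our subteams. Below $H$, it is thus a mask that removes exactly the clause traces having $p$. There, $\tau_\rho$ says that all traces of rank at least $\rho$ have $p$. Put $\varphi_N=p\,R\,\tau_{2N}$ and, for $j<N$,
$$\varphi_j=\begin{cases}(\mu\lor\varphi_{j+1})\,R\,\tau_{N+j}&j\text{ odd},\\ \tau_{N+1-j}\,R\,(\mu\lor\varphi_{j+1})&j\text{ even}.\end{cases}$$

Let $T(\Gamma)$ consist of all timers and the traces of $\Gamma$. Let $\Gamma_k$ contain the clauses of $\Gamma$ whose traces lack $p$ at $k$. On $T(\Gamma)$, the formula $\tau_{N+j}$ first fails at $K_j$ for odd $j$, and $\tau_{N+1-j}$ first holds at $K_j-1$ for even $j$. For $k<K_j$ we obtain:

(‡) If $j<N$, then $(T(\Gamma),k)\models\varphi_j$ iff $(T(\Gamma_{k'}),k')\models\varphi_{j+1}$ for some ($j$ odd) or all ($j$ even) $k'\in[k,K_j)$. If $j=N$, it holds iff all traces of $T(\Gamma)$ have $p$ at some $k'\in[k,K_N)$.

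All timers have $p$ at $(N,1)$. Hence $T(\emptyset)$ satisfies every $\varphi_j$ at every $k<K_j$.

*Claim. Let $j$ be odd, let $k$ be in pair $j-1$ (or $k=0$ if $j=1$), and let $\Gamma$ contain the tautologies of all odd $h\in[j,N)$. Then $(T(\Gamma),k)\models\varphi_j$ iff $\Gamma$ is $j$-winning.*

For $j=N$, clause traces have no $p$ in $[k,K_N)$, so both sides say $\Gamma=\emptyset$. Let $j<N$.

"⇒": Take $k'$ from (‡). The set $\Gamma_{k'}$ still contains the tautologies for $h>j$. By (‡) for $j+1$ and the induction hypothesis at pair $j+1$, it is $(j+1)$-winning. It therefore cannot contain $x_j\lor\neg x_j$. So $k'$ is some $(j,b)$, and $\Gamma_{k'}=\Gamma[j,b]$.

"⇐": Choose $k'=(j,b)$ such that $\Gamma[j,b]$ is $(j+1)$-winning. By (‡), we must verify $\varphi_{j+2}$ for the survivors at each $k''\in[k',K_{j+1})$. On pair $j+1$ this is the induction hypothesis. Otherwise $k''\le K_j$. If $j+2=N$, then $\Gamma[j,b]$ is empty, and we are done. If $j+2<N$, choose $K_j$ in (‡) for $\varphi_{j+2}$. All clause traces have $p$ there, which leaves $T(\emptyset)$. ∎

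### 4.2 Lower Bounds without Splitjunction

A set $Z\subseteq\mathbb N$ is *simple* if it is given as an intersection of periodic sets, each presented by its characteristic word over one period. Given $M$, we call position $Mn+a$, where $0\le a<M$, *slot $a$ of round $n$*.

**Lemma 7.** *For each slot and each of finitely many propositions, prescribe a literal $f$ over that proposition and a simple set $Z$. One can compute in polynomial time a team in which, in that slot, $f$ holds exactly in the rounds $n\in Z$ and the opposite literal never holds.*

*Proof.* Let $t$ be the $M$-periodic trace satisfying all prescribed literals. For each prescription and each periodic set $C$ in its intersection, add a variant of $t$. In this variant, the proposition is flipped in that slot of all rounds $n\notin C$. ∎

We next arrange all assignments along the time axis in order. Assignments to $v_1,\dots,v_N$ are ordered lexicographically, with $v_N$ most significant.

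**Lemma 8.** *There are a product $P$ of distinct primes, polynomially bounded in number and size, and a strictly increasing map $\alpha\mapsto n(\alpha)$ from assignments into $[0,P/2)$ whose least value is 0, with the following property. For every 3-CNF $\chi$, the set*
$$Z(\chi)=\{n(\alpha)+iP:\alpha\models\chi,\ i\ge0\}$$
*is simple, with a presentation computable in polynomial time.*

*Proof.* Divide the first $N(2N+3)$ primes into $N$ groups of equal size. Let $P_i$ be the product of group $i$, let $P=\prod_iP_i$, and let $Q=\max_iP/P_i\le P/2^{2N+3}$.

Let $e_i$ be the least multiple of $P/P_i$ with $e_i\ge4^iQ$. Then $e_i<2\cdot4^iQ$. Hence $\sum_{h<i}e_h<e_i$ and $\sum_he_h<4^{N+1}Q\le P/2$. So $n(\alpha)=\sum_i\alpha(v_i)e_i$ is strictly increasing and lies in the required range.

As $0<e_i<P$, some prime $\pi_i$ in group $i$ does not divide $e_i$. Define $\alpha_n(v_i)=1$ iff $\pi_i\nmid n$. By the Chinese remainder theorem, $n\in Z(\chi)$ iff

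- $n\equiv\alpha_n(v_i)e_i\pmod\pi$ for every $i$ and every prime $\pi$ in group $i$, and
- $\alpha_n$ satisfies every clause.

Each single condition depends on $n$ modulo at most three of the primes. ∎

In particular, we recover the NP-hardness of $Fp$ for $\nu=1$. Take $M=2$, and prescribe $(\neg p,\mathbb N)$ in slot 0 and $(p,Z(\chi))$ in slot 1.

**Lemma 9.** *Let $U\in O$, and let $\nu\ge2$ or $X\in O$. Then $\mathrm{TPC}(O)$ is $\Delta_2^p$-hard. If $\kappa\ge3$, it is $\Pi_2^p$-hard.*

*Proof.* Let $B=C_1\cap\dots\cap C_h$ and $S$ be simple sets, with $h\ge2$ even. Put $M=h+2$. Prescribe $(p,\mathbb N)$ in slot 0, $(p,\mathbb N\setminus C_a)$ in slot $a\in[1,h]$, and $(\neg p,S)$ in slot $h+1$.

Then $\neg p$ holds exactly in slot $h+1$ of the rounds in $S$. Also, $p$ fails on $[k,k+h]$ iff $k=Mn+1$ with $n\in B$. We define formulas $D$ and $E$ in one of two ways.

- If $X\in O$, let $D_1=p$ and $D_{i+1}=(XD_i)\,U\,p$. By Lemma 3 and induction, $D_i$ fails at $k$ iff $p$ fails on $[k,k+i-1]$. Put $D=D_{h+1}$ and $E=XD$.
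- Otherwise, let a second proposition $q$ be true on all traces at even positions and false at odd ones. Put $E=\neg q$ and $D=f_1\,U\,(f_2\,U\cdots(f_{h+1}\,U\,p))$, where $f_i$ is $q$ for odd $i$ and $\neg q$ for even $i$. By Lemma 3, $D$ fails at $k$ iff there are $k\le k_1\le\dots\le k_{h+1}$ with $k_i\equiv i\pmod2$ such that $p$ fails on $[k,k_{h+1}]$.

In both cases, $D$ fails exactly at the positions $Mn+1$ with $n\in B$. The formula $E$ holds at these positions and fails at $Mn$ for $n\in B$.

*$\Delta_2^p$-hardness.* Take $B=Z(\chi\land\neg v_j)$ and $S=Z(\chi\land v_j)$, which are disjoint. Then $D\,U\,\neg p$ holds at 0 iff $S$ has an element smaller than all elements of $B$. This means that $\chi$ has a least model and that it makes $v_j$ true.

*$\Pi_2^p$-hardness.* Given $\forall v_N\cdots\forall v_{j+1}\exists v_j\cdots\exists v_1\chi$, take $B=Z(\neg v_1\land\dots\land\neg v_j)$ and $S=Z(\chi)$. By Lemma 8, the qBf is valid iff $[b,b')$ meets $S$ for all $b<b'$ in $B$. Let
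$$\Theta=D\,U\,(E\,U\,(D\,U\,\neg p)).$$
By Lemma 3, $\Theta$ fails at $k$ iff there are $k\le k_1\le k_2\le k_3$ such that $D$ fails at $k_1$ and $k_3$, $E$ fails at $k_2$, and $\neg p$ fails on $[k,k_3]$. If $\neg p$ fails on all of $[k,\infty)$, such positions exist because $B$ is infinite.

Since $E$ holds at $k_1$, we have $k_1<k_3$. So any failure of $\Theta$ yields $b<b'$ in $B$ such that $[b,b')$ misses $S$. Conversely, if the qBf is not valid, there are such $b,b'$ with $b<P/2$. Then $\Theta$ fails at $Mb+1$, as shown by $k_1=Mb+1$, $k_2=Mb'$, and $k_3=Mb'+1$.

Hence the qBf is valid iff $G\Theta$ holds at 0. If $G\notin O$, use $\Theta\,U\,r$ instead. Here $r$ is a new proposition that holds exactly in slot 1 of the rounds $n\equiv-1\pmod P$, which form a simple set. In the other slots we prescribe $(\neg r,\mathbb N)$. Altogether we use $3-|O\cap\{X,G\}|$ propositions, and this is at most $\nu$ when $\kappa\ge3$. ∎

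**Lemma 10.** *Let $O$ contain $\{U,\land\}$ or $\{U,R\}$, and let $\nu\ge2$ or $X\in O$. Then $\mathrm{TPC}(O)$ is PSPACE-hard.*

*Proof.* We first evaluate a qBf $Q_Nx_N\cdots Q_1x_1\chi$ by a classical formula on one binary word. Then we simulate that word by a team.

*The word.* Let $\pi_1,\dots,\pi_N$ be the first primes, $M=4N+3$, and $L_j=M\pi_1\cdots\pi_j$. Put $u(Mn+a)=1$ exactly in these cases, where $1\le i\le N$:

- $a\in\{0,1\}$;
- $a=4i-1$ and $\pi_i\mid n$;
- $a=4i+1$ and $\pi_i\nmid n$.

Let the atom $d$ be true at the ones of $u$. Under classical semantics, define
$$b_0=d\land Xd,\qquad \bar b_0=\bigvee_{0<a<M}X^ab_0,\qquad b_j=b_{j-1}\land X^{4j-1}d,\qquad \bar b_j=\bar b_{j-1}\lor X^{4j+1}d.$$
Then $b_j$ holds exactly at the multiples of $L_j$, and $\bar b_j$ is its complement.

A *$j$-interval* is an interval $[iL_j,(i+1)L_j)$. It consists of $\pi_j\ge2$ many $(j-1)$-intervals. The formula $\xi_j=X(\bar b_{j-1}\,U\,b_j)$ holds exactly on the last of them. Its complement is $\bar\xi_j=X(\bar b_{j-1}\,U\,(b_{j-1}\land\bar b_j))$.

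Obtain $\Psi_0$ from $\chi$ by replacing $x_j$ with $\xi_j$ and $\neg x_j$ with $\bar\xi_j$. Put
$$\Psi_j=\begin{cases}\bar\xi_j\,U\,(b_{j-1}\land\Psi_{j-1})&Q_j=\exists,\\ (\bar b_{j-1}\lor\Psi_{j-1})\,U\,Xb_j&Q_j=\forall.\end{cases}$$
At the start of a $j$-interval, $\Psi_j$ says that $\Psi_{j-1}$ holds at the start of some (for $\exists$) or all (for $\forall$) of its $(j-1)$-intervals. On these, $\xi_j$ takes both values, while $\xi_{j+1},\dots,\xi_N$ are constant.

By induction, $\Psi_j$ holds there iff $Q_jx_j\cdots Q_1x_1\chi$ is true under these constant values. So $\Psi_N$ holds at 0 iff the qBf is valid. Its size is polynomial.

*The team.* Lemma 7 with $2M$ slots gives a team in which

- $p$ holds exactly at the even positions,
- $q$ holds exactly at the odd positions, and
- $\neg p$ holds exactly at the positions $2k+1$ with $u(k)=1$.

If $X\in O$, we write $Xp$ in place of $q$ and need only one proposition.

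If $\gamma$ never holds at two consecutive positions, then $\alpha\,R\,\gamma$ and $\alpha\land\gamma$ are equivalent on this team. Write $\alpha\sqcap\gamma$ for whichever is available. Put $\lfloor\alpha\rfloor=\alpha\sqcap p$ and $\lceil\alpha\rceil=\alpha\,U\,q$. Both agree with $\alpha$ at even positions. At odd positions the first fails and the second holds. Define
$$\begin{aligned}
d^*&=p\,U\,\neg p, & (\alpha\land\beta)^*&=\alpha^*\sqcap\lfloor\beta^*\rfloor, & (\alpha\lor\beta)^*&=\alpha^*\,U\,\lceil\beta^*\rceil,\\
(X\alpha)^*&=p\,U\,((q\,U\,\lfloor\alpha^*\rfloor)\sqcap q), & (\alpha\,U\,\beta)^*&=\lceil\alpha^*\rceil\,U\,\lfloor\beta^*\rfloor.
\end{aligned}$$
By induction, $\theta^*$ holds at $2k$ iff $\theta$ holds on $u$ at $k$. For the case $X$, note that $q\,U\,\lfloor\alpha^*\rfloor$ holds at $2k+1$ iff $\alpha^*$ holds at $2k+2$. The translation has linear size, so $\Psi_N^*$ completes the reduction. ∎

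### 4.3 Upper Bounds

Positions are written in binary throughout.

**Lemma 11.** *$\mathrm{TPC}(\{\land,\lor,X,G\})$ is in P, and $\mathrm{TPC}(\{\land,\lor,X,F\})$ is in NP.*

*Proof.* Formulas of the first kind are flat, so we check each trace separately. For the second kind, guess a split for each occurrence of $\lor$ and a delay of at most $s+L$ for each occurrence of $F$. Then check the literals. ∎

**Lemma 12.** *In row 3 of Table 1, $\mathrm{TPC}(O)$ is in NP. If $F\notin O$, it is in P.*

*Proof.* Call a formula *stable* if it holds at all positions $k\ge s$. Let $K=\ell^2$. We first show:

(∗) Every unstable subformula fails somewhere in each window of length $K$.

Note that $F\alpha$ and $G\alpha$ have constant truth values on $[s,\infty)$. Also, $\alpha\,R\,\beta$ is stable if $\beta$ is, and it fails wherever $\beta$ fails.

If $U\notin O$, these remarks and Lemma 2 give, by induction, that each unstable subformula fails on a residue class of modulus at most $\ell$ within $[s,\infty)$.

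Now let $\nu=1$ and $X\notin O$. If all traces coincide from $s$ on, then truth values have period at most $\ell$ there, and (∗) follows. Otherwise, by Lemma 2, each window of length $K$ contains a *wall*, a position where both literals fail.

By induction, every unstable subformula fails at all walls in $[s,\infty)$. The only new case is $\alpha\,U\,\beta$. It is constant on $[s,\infty)$ if $\alpha$ or $\beta$ is stable. Otherwise it fails at the walls because both arguments do. If $F\notin O$, the same induction shows that no subformula is stable in this case. This proves (∗).

For the algorithm, read $F\beta$ as $\top\,U\,\beta$ and $G\beta$ as $\bot\,R\,\beta$. Guess a set $J$ of until-subformulas. Define *approximate truth* like truth, with two changes.

1. At position $k$, the operators $U$ and $R$ inspect only positions below $\max(k,s)+K$.
2. When evaluating $\alpha\,U\,\beta\in J$, we treat $\beta$ as true at all positions from $s$ on.

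Approximate truth at a given position depends on polynomially many positions. Dynamic programming computes it in polynomial time.

Accept if $\varphi$ is approximately true at 0 and each $\alpha\,U\,\beta\in J$ passes two tests. First, $\alpha$ must be approximately true on $[s,s+K)$. Second, $\beta$ must be approximately true at a guessed position in $[s,s+L)$.

If the tests succeed, approximate truth implies truth, by induction. For $\alpha\,R\,\beta$, either $\beta$ is stable, or by (∗) it fails at an inspected position, before which $\alpha$ must hold. For $\alpha\,U\,\beta\in J$, the tests and (∗) show that $\alpha$ is stable and that $\beta$ holds infinitely often. So $\alpha\,U\,\beta$ is stable.

Conversely, let $J$ contain exactly those $\alpha\,U\,\beta$ for which $\alpha$ is stable and $\beta$ holds somewhere in $[s,\infty)$. For every other until-subformula, (∗) shows that the first witness, if any, is inspected. So approximate truth equals truth, and the tests can be passed.

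If $F\notin O$, then $J=\emptyset$ suffices. Either there is no until-subformula, or no subformula is stable, or truth values have period at most $\ell$. The algorithm is then deterministic. ∎

**Lemma 13.** *$\mathrm{TPC}(\{X,F,G,U\})$ is in $\Pi_2^p$.*

*Proof.* Write $\mathrm{Fail}(\theta,a,b)$ if $\theta$ fails on $[a,b]$, and put $a^+=\max(a,s)+L$. Failing on $[a,a^+]$ is the same as failing on $[a,\infty)$. For $a\le b$ we have:

- $\mathrm{Fail}(X\alpha,a,b)$ iff $\mathrm{Fail}(\alpha,a+1,b+1)$.
- $\mathrm{Fail}(F\beta,a,b)$ iff $\mathrm{Fail}(\beta,a,a^+)$.
- $\mathrm{Fail}(G\beta,a,b)$ iff $\mathrm{Fail}(\beta,c,c)$ for some $c\in[b,b^+]$.
- $\mathrm{Fail}(\alpha\,U\,\beta,a,b)$ iff $\mathrm{Fail}(\beta,a,a^+)$, or some $c\in[b,b^+]$ satisfies both $\mathrm{Fail}(\alpha,c,c)$ and $\mathrm{Fail}(\beta,a,c)$.

Only the last "only if" needs an argument. The formula $\beta$ fails on $[a,b]$. If it holds later, its first later occurrence $c'$ is at most $b^+$. As $\alpha\,U\,\beta$ fails at $b$, the formula $\alpha$ fails at some $c\in[b,c')$.

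Starting from $\mathrm{Fail}(\varphi,0,0)$, these rules visit each occurrence of a subformula at most once. All numbers have polynomially many bits. So we can guess all choices and are left with polynomially many coNP conditions on literals. Thus failure is in $\Sigma_2^p$. ∎

**Lemma 14.** *$\mathrm{TPC}(\{F,U\})$ for $\nu=2$ and $\mathrm{TPC}(\{X,F,U\})$ for $\nu=1$ are in $\Delta_2^p$.*

*Proof.* Let $m$ be the size of $\varphi$. Push all operators $X$ inwards. All floors are then *atoms* $X^jf$, where $f$ is a literal and $j\le m$.

Unfolding Lemma 3 shows that $\varphi$ fails at 0 iff it has a *refutation*. This consists of at most $m$ chosen positions and of true conditions "an atom fails on $[k,c]$" or "an atom fails on $[k,\infty)$". Here $k\le c$ are chosen positions or 0. We shall confine the positions to a range in which the conditions are easy to check.

Let $K=(m+1)\ell^2$. Call a window of length $K$ *poor* if two literals hold nowhere in it. Let $v$ be the start of the first poor window, with $v=\infty$ if there is none.

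*Step 1: all positions can be taken below $v+K$.* Assume that $v$ is finite. We move the positions above $v$ into the poor window, weakly preserving their order. Conditions on infinite intervals stay true, by periodicity.

Suppose the window contains a position $w$ at which all atoms fail. Then replace each position $c$ by $\min(c,w)$. Every finite interval becomes a subinterval of itself or $\{w\}$. This covers $\nu=1$, with $w=v$.

Otherwise $\nu=2$, and the atoms are literals. Two of them are absent from the window. Call the other two $x$ and $y$. By Lemma 2, $x$ and $y$ never fail together in $[s,\infty)$.

Let $c_1<c_2<\cdots$ be the chosen positions above $c_0=v$. Put $c_0'=v$ and define $c_i'$ successively.

- If one of $x,y$ fails on $[c_{i-1},c_i]$, put $c_i'=c_{i-1}'$.
- Otherwise, use Lemma 2 to choose $c_i'\in(c_{i-1}',c_{i-1}'+\ell]$ such that whichever of $x,y$ fails at $c_i$, if any, also fails at $c_i'$.

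Inductively, if $x$ or $y$ fails at $c_i$, then it fails at $c_i'$. All new positions lie in the poor window, so conditions on the two absent literals stay true.

If $x$ fails on $[k,c]$, then all $c_i$ in this interval move to a single position where $x$ fails. That position is $v$ if $k\le v$. So conditions on $x$ stay true, and likewise those on $y$.

*Step 2: a second bound.* Let $\Lambda$ be the set of literals that hold somewhere in $[s,\infty)$. Put $r_0=s$. Let $r_{i+1}>r_i$ be least such that each literal of $\Lambda$ holds somewhere in the *segment* $[r_i,r_{i+1})$.

Consider a step of the refutation from $k$ to $c$ with floor $X^jf$. If $f\notin\Lambda$ and $c\ge s$, we can use alternative 1 of Lemma 3 instead, which only deletes positions. Otherwise $c<s$, or $[k+j,c+j]$ contains no whole segment. So $k\le r_i$ implies $c\le r_{i+m+1}$, and all positions are at most $r_{m(m+1)}$.

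The finite conditions now say that literals fail on intervals below $\min(v+2K,\,r_{(m+1)^2})$.

*Step 3: checking the conditions.* Using binary search with an NP oracle, compute $v$, $\Lambda$, and $r_0,\dots,r_{(m+1)^2}$. For each segment, also compute a literal $f_i$ whose first occurrence in it is at $r_{i+1}-1$. If $\Lambda$ is empty, then $v=s$ and the $f_i$ are not needed.

We can now decide in polynomial time whether a literal $f$ fails on an interval in the above range. Inspect the positions below $s$ and those from $v$ on directly. Cut the rest along the segments, and inspect pieces of length at most $K$ directly.

A longer piece in segment $i$ begins with a window of length $K$ that is not poor and from which $f_i$ is absent. Every other literal holds somewhere in that window. So $f$ fails on the piece iff $f=f_i$ and the piece does not contain $r_{i+1}-1$.

Conditions on infinite intervals are decided from $\Lambda$ and the positions below $s$. One further NP query asks whether a refutation exists. ∎

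The lemmas now cover every case.

**Theorem 15.** *For every $O\subseteq\{\land,\lor,X,F,G,U,R\}$ and every $\nu\ge1$, the problem $\mathrm{TPC}(O)$ has the complexity stated in Table 1.*

*Proof.* Rows 1 and 4 follow from Lemmas 4–6 and 10 and the PSPACE bound of [7]. Rows 2 and 3 follow from Lemmas 11 and 12 and the NP-hardness of $Fp$.

In row 5, either $\nu=2$ and $O\subseteq\{F,U\}$, or $\nu=1$ and $X\in O\subseteq\{X,F,U\}$. So Lemmas 9 and 14 apply. Row 6 follows from Lemmas 9 and 13. ∎

### 4.4 Model Checking

We use Chrobak's theorem [4] in the corrected and effective form of To [15]. Given a nondeterministic automaton over one letter, one can compute in polynomial time its set of accepted lengths as a union of progressions $a+b\mathbb N$, with $a,b\ge0$ polynomially bounded.

**Theorem 16.** *If $\lor\notin O$, then $\mathrm{TMC}(O)$ has the complexity stated in rows 3–6 of Table 1. In particular, splitjunction-free model checking is PSPACE-complete, even for one proposition.*

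*Proof.* In Section 4.2, all prescriptions for slot 0 use the set $\mathbb N$. The traces of each team therefore begin with the same letter. They are the traces of a Kripke structure in which a root leads to disjoint cycles. This gives the lower bounds.

For the upper bounds, note that a splitjunction-free formula depends only on the set of letters occurring at each position. Fix a trace $t$ of the structure that comes from a simple lasso. For each world $w$, write the set of lengths of paths from the initial world to $w$ as a union of progressions.

For each such progression, form the trace that carries the label of $w$ on the progression and agrees with $t$ elsewhere. These traces form a finite team of polynomial size. At every position, it has the same set of letters as the team of the structure. Hence $\mathrm{TMC}(O)$ reduces to $\mathrm{TPC}(O)$. ∎

## 5 Bounded Depth and Fixed Formulas

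The *depth* of a formula is the nesting depth of $F$, $G$, $U$, and $R$. Formulas of depth 0 are flat.

**Theorem 17.** *For every $d\ge1$, path checking for formulas of depth at most $d$ is in $\Sigma^p_{2d-1}$. It is $\Sigma^p_{2d-1}$-hard for one fixed formula of depth $d$ over $\{\lor,F,G\}$ with $2d-1$ propositions.*

*Proof.* We prove the upper bound for arbitrary $(I,k)$ by induction on $d$. Guess the splits that are not in the scope of $F$, $G$, $U$, or $R$. Guess a witness for each outermost $F$ and $U$. For each outermost $R$, guess a position at which its left argument releases it, or that there is none. By periodicity, these positions have polynomially many bits.

It remains to check polynomially many conditions of one form: a formula of depth at most $d-1$ holds on a given subteam throughout a given interval. Infinite intervals can be truncated by periodicity.

For $d=1$, the formula is flat, and it suffices to check each trace on the first $s+\ell$ positions of the interval. For $d>1$, the conditions are in $\Pi^p_{2d-2}$ by the induction hypothesis.

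For the lower bound, consider $\exists Y_1\forall Y_2\cdots\exists Y_{2d-1}\chi$ with $\chi$ in 3-CNF. Give each variable $x$ its own prime $\pi_x$. Let position $n$ encode the assignment that makes $x$ true iff $\pi_x\mid n$. Every assignment is encoded infinitely often.

The trace of a clause has the proposition $a_i$ at $n$ iff this assignment satisfies one of its literals over $Y_i$. Its period is a product of at most three of the primes. Put
$$\psi_{2d-1}=Fa_{2d-1},\qquad \psi_i=Fa_i\lor G(a_{i+1}\lor\psi_{i+2})\quad\text{for odd }i<2d-1.$$
The disjunct $Fa_i$ removes clauses satisfied by one chosen assignment to $Y_i$. The operator $G$ ranges over all assignments to $Y_{i+1}$, and the mask $a_{i+1}$ removes the clauses they satisfy.

By downward induction, the traces of a clause set $\Gamma$ satisfy $\psi_i$, at any position, iff the following holds: under the prefix $\exists Y_i\cdots\exists Y_{2d-1}$, every clause of $\Gamma$ has a true literal over these variables. So $\psi_1$, which has depth $d$, holds iff the qBf is valid. ∎

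Thus every fixed formula has its path checking problem in the polynomial hierarchy, and no single level contains all these problems unless the hierarchy collapses.

## 6 Conclusion

We classified synchronous path checking for every set of operators and every number of propositions, and did the same for splitjunction-free model checking. We also found the exact cost of temporal depth. The following questions are not answered here.

1. What is the exact complexity of the cases in P?
2. How do rows 5 and 6 change if formulas may share subformulas? Lemmas 13 and 14 rely on the size of the syntax tree.
3. What is the exact complexity at each depth when the operators or the number of propositions are restricted as well?

## References

[1] M. Bauland, M. Mundhenk, T. Schneider, H. Schnoor, I. Schnoor, H. Vollmer. The tractability of model checking for LTL: The good, the bad, and the ugly fragments. *ACM Trans. Comput. Log.* 12(2), 2011.

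[2] L. Bozzelli, T. Litak, M. Mittelmann, A. Murano. Inquisitive team semantics of LTL. arXiv:2505.10700.

[3] K. Chatterjee, L. Doyen. Computation tree logic for synchronization properties. *ICALP*, 2016.

[4] M. Chrobak. Finite automata and unary languages. *Theor. Comput. Sci.* 47, 1986.

[5] M. R. Clarkson, F. B. Schneider. Hyperproperties. *J. Comput. Secur.* 18(6), 2010.

[6] S. Demri, Ph. Schnoebelen. The complexity of propositional linear temporal logics in simple cases. *Inf. Comput.* 174(1), 2002.

[7] A. Krebs, A. Meier, J. Virtema, M. Zimmermann. Team semantics for the specification and verification of hyperproperties. *MFCS*, 2018. arXiv:1709.08510.

[8] A. Krebs, A. Meier, J. Virtema, M. Zimmermann. Synchronous team semantics for temporal logics. arXiv:2409.18667.

[9] M. W. Krentel. The complexity of optimization problems. *J. Comput. Syst. Sci.* 36(3), 1988.

[10] P. Liberatore. Complexity issues in finding succinct solutions of PSPACE-complete problems. arXiv:cs/0503043.

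[11] M. Lück. On the complexity of linear temporal logic with team semantics. *Theor. Comput. Sci.* 837, 2020.

[12] N. Markey, Ph. Schnoebelen. Model checking a path. *CONCUR*, 2003.

[13] L. J. Stockmeyer. The polynomial-time hierarchy. *Theor. Comput. Sci.* 3, 1976.

[14] L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.

[15] A. W. To. Unary finite automata vs. arithmetic progressions. *Inf. Process. Lett.* 109(17), 2009.

[16] J. Virtema, J. Hofmann, B. Finkbeiner, J. Kontinen, F. Yang. Linear-time temporal logic with team semantics: Expressivity and complexity. *FSTTCS*, 2021.

[17] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theor. Comput. Sci.* 3, 1976.
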